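\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\td}{\dot\theta}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large \bf Seiberg--Witten map in BFV--BRST phase space\\[4pt]
for arbitrary $\theta$ and arbitrarily strong fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

{\small
The Seiberg--Witten map is constructed in the generalized phase space of
$U(N)$ gauge theory, with no expansion in $\theta$ and no smallness
assumption. When noncommutativity is switched on one plane at a time, the
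Seiberg--Witten equation is shown to have a regular solution for every
rapidly decreasing gauge field and every $\theta$. Thus the pole known for
constant fields is absent for localized ones. The proof uses an isospectral
form of the equation and a positive quadratic functional. The map extends to
a canonical transformation which takes the ordinary BFV--BRST charge exactly
to the noncommutative one. It is one--to--one on gauge orbits but not onto,
and solutions can blow up if several planes are deformed at once.
}

\vspace{1cm}

Seiberg and Witten related noncommutative and ordinary gauge fields by a
differential equation in the noncommutativity parameter $\theta$~\cite{sw}.
Dayi formulated this equivalence in the BFV--BRST phase space~\cite{bfv} and
solved it for $U(1)$ to first order in $\theta$~\cite{dayi}. His ghost
momentum contains the inverse of the Gauss constraint, so it is undefined on
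the constraint surface. Regular first order maps and their canonical
properties were studied in~\cite{ham,af}. As formal power series, solutions
are known to all orders~\cite{uy}, also as anticanonical transformations of
fields and antifields~\cite{bv}. For $U(1)$ there is a closed expression for
the ordinary field strength in terms of the noncommutative
field~\cite{exact}.

These results do not tell whether a given ordinary field has a
noncommutative partner at a given value of $\theta$. For a constant field
$f_{12}=f$ and $\theta^{12}=t$, the solution $F_{12}=f/(1-tf)$ has a
pole~\cite{sw}. Bytsko studied this ``event horizon'' and expected it to
persist for non-constant fields, at least slowly varying ones~\cite{by}.
One would then expect the equivalence to hold only in a weak field region of
phase space. We show that for rapidly decreasing fields there is no such
restriction. The map exists on the whole ordinary phase space for every
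$\theta$, and it is canonical.

\medskip

Space is $\mathbb{R}^n$, $n=d-1$, and time is not deformed. Let $\Sc$ be the
space of Schwartz functions on $\mathbb{R}^n$ with values in $N\times N$
matrices. Unless stated otherwise, juxtaposition denotes the $*$--product
\[
\psi\chi\equiv\psi\, e^{\frac i2\theta^{ij}\overleftarrow{\del_i}
\overrightarrow{\del_j}}\chi ,
\]
defined on $\Sc$ as the convolution of Fourier transforms twisted by the
phase $e^{-\frac i2\theta^{ij}k_ik'_j}$. A dot, as in $x^j\cdot\psi$, denotes
the pointwise product, and $\{\psi,\chi\}=\psi\chi+\chi\psi$. Adding
polynomials to $\Sc$ gives an algebra in which $\Sc$ is an ideal. If one
factor is in $\Sc$, then $\int\tr\psi\chi=\int\tr\psi\cdot\chi$, so that
$\int\tr$ is cyclic. We write
\[
D_i\psi=\del_i\psi-i[A_i,\psi],\qquad
F_{ij}=\del_iA_j-\del_jA_i-i[A_i,A_j].
\]

The generalized phase space variables are $Q=(A_i,P^i,C,P_C)$. All are
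Schwartz functions, $A_i$ and $P^i$ are hermitian, and $C,P_C$ are
anticommuting. As usual, smooth maps act on Grassmann valued arguments
through their finite Taylor expansions. The canonical one--form and the
BFV--BRST charge are
\begin{align}
\Theta&=\int\tr\left(\delta A_i\,P^i+\delta C\,P_C\right),\label{Th}\\
\Omega&=\int\tr\left(\Phi\, C-iP_C\,C^2\right),\qquad \Phi=D_iP^i .\label{Om}
\end{align}
The charge generates
\be\label{brst}
\delta_\ep A_i=-\ep D_iC,\qquad \delta_\ep C=-i\ep\,C^2 ,
\ee
and $\ep\Omega$ is the value of $\Theta$ on this variation. The ordinary
theory is the case $\theta=0$, with variables $q=(a_i,p^i,c,p_c)$ and with
$\Theta^o,\Omega^o,\delta^o_\ep$. The equivalence conditions of~\cite{dayi}
are
\be\label{eqr}
Q(q)+\delta_\ep Q(q)=Q(q+\delta^o_\ep q),\qquad Q(q)|_{\theta=0}=q .
\ee
Two fields are called gauge equivalent if
$A_i'=gA_ig^\dagger+ig\del_ig^\dagger$ for a unitary $g\in1+\Sc$.

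Along a straight segment $\theta(t)$ the Seiberg--Witten equations are
\begin{align}
E_i\equiv\dot A_i+\tfrac14\td^{kl}\{A_k,\del_lA_i+F_{li}\}&=0,\label{sw}\\
\dot C+\tfrac14\td^{kl}\{A_k,\del_lC\}&=0.\label{swc}
\end{align}
By a solution we mean a smooth function of $t$ with values in $\Sc$.
Solutions depend on the path in $\theta$--space~\cite{ak}, which we choose as
follows. After a rotation, the only independent nonzero entries of $\theta$
are $\theta_r=\theta^{2r-1,2r}$. A segment on which a single $\theta_r$
varies will be called a \emph{leg}. We go from $0$ to $\theta$ by switching
on the nonzero $\theta_r$ one after another. For $d\le4$ there is only one
leg, and this is the usual straight path. We will prove the following for all
$N$, $d$ and $\theta$.

\begin{itemize}
\item[(i)] For every hermitian $a_i\in\Sc$, (\ref{sw}) has a unique solution
along the whole path. The map $a\mapsto A$ is a diffeomorphism onto an open
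set of Schwartz gauge fields. Two ordinary fields are gauge equivalent if and
only if their images are.
\item[(ii)] This map extends to a diffeomorphism $q\mapsto Q$ of the whole
ordinary phase space onto the part of the noncommutative phase space lying
over that open set. It satisfies $\Theta=\Theta^o$, $\Omega=\Omega^o$ and
(\ref{eqr}) exactly.
\item[(iii)] The same holds for a leg joining two nonzero values of
$\theta_r$ of equal sign, with arbitrary noncommutative initial data. In this
case the map is also onto.
\item[(iv)] For $\theta\ne0$ the map in (i) misses entire gauge orbits.
If ${\rm rank}\,\theta\ge4$, then (iii) fails for the ray $t\theta$: there are
Schwartz data at $t=1$ for which solutions cease to exist arbitrarily close
to $t=1$.
\end{itemize}
The main step is the estimate (\ref{Fb}) below. We first collect the
identities and the local existence theory which it requires.

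\medskip

For any segment $\theta(t)$ and any hermitian family $A_i(t)$, define
\be\label{Dc}
\Dc\psi=\dot\psi+\tfrac14\td^{kl}\{A_k,(\del_l+D_l)\psi\}.
\ee
Thus $\Dc\psi=0$ is the Seiberg--Witten equation of an adjoint field. The
following rules hold; rules of this kind are used for composite fields
in~\cite{ac}:
\begin{align}
\Dc(\psi\chi)&=(\Dc\psi)\chi+\psi\,\Dc\chi
+\tfrac i2\td^{kl}D_k\psi\,D_l\chi,\label{id1}\\
\Dc D_i\psi&=D_i\Dc\psi-i[E_i,\psi]
+\tfrac12\td^{kl}\{F_{ki},D_l\psi\},\label{id2}\\
\Dc F_{ij}&=D_iE_j-D_jE_i+\tfrac12\td^{kl}\{F_{ki},F_{lj}\}.\label{id3}
\end{align}
To derive them, note that any derivation $\Delta$ satisfies
\be\label{der}
\{A_k,\Delta(\psi\chi)\}-\{A_k,\Delta\psi\}\chi-\psi\{A_k,\Delta\chi\}
=[A_k,\psi]\Delta\chi-\Delta\psi\,[A_k,\chi].
\ee
Take $\Delta=\del_l+D_l$ and use $[A_k,\,\cdot\,]=i(D_k-\del_k)$. The second
term of (\ref{Dc}) then violates the Leibniz rule by
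$\frac i2\td^{kl}(D_k\psi D_l\chi-\del_k\psi\del_l\chi)$. The first term
violates it by $\frac i2\td^{kl}\del_k\psi\del_l\chi$, because the product
depends on $t$. The sum gives (\ref{id1}). Now adjoin mutually commuting
symbols $\pi_i$, annihilated by $\del_t$ and $\del_j$, with
$[\pi_i,\psi]=i\del_i\psi$. The derivation of (\ref{id1}) is unchanged in the
larger algebra, where
\[
D_i=-i[A_i+\pi_i,\,\cdot\,],\qquad D_l(A_i+\pi_i)=F_{li},\qquad
\Dc(A_i+\pi_i)=E_i .
\]
Applying (\ref{id1}) to $-i[A_i+\pi_i,\psi]$ gives (\ref{id2}), and the choice
$\psi=A_j+\pi_j$ gives (\ref{id3}). Directly from (\ref{Dc}) we also have
\be\label{DA}
\Dc A_j=E_j+\tfrac14\td^{kl}\{A_k,\del_jA_l\},\qquad
\Dc x^i=-\td^{ik}A_k-\tfrac14\theta^{ij}\td^{kl}\{A_k,\del_jA_l\}.
\ee
Hence the covariant coordinates $X^i=x^i+\theta^{ij}A_j$ satisfy
\be\label{DX}
\Dc X^i=\theta^{ij}E_j,\qquad [X^i,\psi]=i\theta^{ij}D_j\psi .
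\ee

\medskip

For local existence we adapt the energy method for symmetric hyperbolic
systems~\cite{kato}. Let $\|\cdot\|$ be the $L^2$ norm and
$\Nc=|x|^2-\del_j\del_j$ the harmonic oscillator. For even $m$ the norm
$\|U\|_m=\|\Nc^{m/2}U\|$ is equivalent to
$\sum_{|\alpha|+|\beta|\le m}\|x^\alpha\cdot\del^\beta U\|$. These norms
define the topology of $\Sc$. We call $|\alpha|+|\beta|$ the order of
$x^\alpha\cdot\del^\beta U$, and denote constants by $\kappa$. Young's
inequality for the twisted convolution gives
\be\label{young}
\|\psi\chi\|,\ \|\chi\psi\|\le\kappa\|\psi\|_{H^n}\|\chi\| ,
\ee
with $\kappa$ independent of $\theta$ and $H^n$ the Sobolev space.
Derivatives obey the Leibniz rule, and a weight can be moved to either
factor:
\be\label{wt}
x^j\cdot(\psi\chi)=\psi(x^j\cdot\chi)+\tfrac i2\theta^{jk}(\del_k\psi)\chi
=(x^j\cdot\psi)\chi-\tfrac i2\theta^{jk}\psi\,\del_k\chi .
\ee

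Call a finite linear system \emph{symmetric} if it has the form
\be\label{lin}
\dot U_a=V_a^k\,\del_kU_a+\del_kU_a\,V_a'^k+\sum M\,U_b\,M'+R_a ,
\ee
with $V,V'$ hermitian. Here the coefficients are constant matrices plus
Schwartz functions, $R_a\in\Sc$, and all are smooth in $t$ on a compact
interval. Integration by parts gives
\be\label{sym}
2\,{\rm Re}\!\int\tr U^\dagger(V^k\del_kU+\del_kU\,V'^k)
=-\int\tr U^\dagger\big((\del_kV^k)U+U\del_kV'^k\big).
\ee
By (\ref{wt}), commuting $\Nc^{m/2}$ through the operator in (\ref{lin})
produces only terms of order at most $m$ in $U$, multiplied by coefficients
or their derivatives. Therefore
\be\label{linest}
\Big|\frac d{dt}\|U\|_m^2\Big|\le\kappa_m\|U\|_m^2+\|R\|_m^2 ,
\ee
where, for bounded $\theta$, $\kappa_m$ depends only on the constant parts of
the coefficients and on \emph{unweighted} Sobolev norms of their Schwartz
parts. Now project (\ref{lin}) and the initial data onto the Hermite
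functions of degree at most $L$. The projection commutes with $\Nc$, so these
finite dimensional systems obey (\ref{linest}) uniformly in $L$. Their
solutions and the $t$--derivatives of these are bounded in $\Sc$. Bounded
sets of $\Sc$ are precompact, so by the Arzel\`a--Ascoli theorem a subsequence
converges to a solution. The equation makes it smooth in $t$, and
(\ref{linest}) gives uniqueness. Thus \emph{a symmetric system has a unique
solution on the whole interval for any Schwartz data given at any point of
it.} Applying (\ref{linest}) to differences and difference quotients shows
that the solution depends smoothly on data, coefficients and sources.

Consider now a leg. Label the coordinates so that $\theta^{12}=t$ varies,
and put $F=F_{12}$. Indices contracted with $\ve^{kl}$, $\ve^{12}=1$, take the
values $1,2$. We treat the field strength as an independent unknown $B$ and
solve
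\be\label{pl}
\dot A_i=-\tfrac14\ve^{kl}\{A_k,\del_lA_i\}+\tfrac14\{A_i,B\}\quad(i=1,2),
\qquad \Dc B=B^2
\ee
for hermitian $U=(A_1,A_2,B)$. By (\ref{id3}), a solution of (\ref{sw}) solves
(\ref{pl}) with $B=F$. Conversely, (\ref{pl}) gives $E_i=\frac14\{A_i,B-F\}$
for $i=1,2$, and then (\ref{id3}) gives
\[
\Dc(B-F)=B(B-F)+(B-F)F-\tfrac14\ve^{kl}D_k\{A_l,B-F\}.
\]
This is a homogeneous symmetric system, so $B=F$ persists if it holds
initially. For $j>2$, the equation $E_j=0$ is a symmetric system for $A_j$, by
(\ref{DA}). It is therefore enough to study (\ref{pl}).

Let $\bar U$ be a solution of (\ref{pl}) on a compact interval, possibly
$\bar U=0$, and put $U=\bar U+w$. The equation for $w$ consists of transport
terms $\{A_k,\del_lw\}$ and of products with one, two or three factors $w$.
Apply $\Nc^{m/2}$. The terms $\{A_k,\del_l\Nc^{m/2}w\}$ are handled by
(\ref{sym}). In every other term each factor $w$ has order at most $m$, and
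the orders add up to at most $m+1$. Hence all factors but the highest have
order at most $m/2$, and we estimate these in $H^n$ by (\ref{young}). For even
$m\ge m_0=2n+4$ we have $m/2+n\le m-2$, so that
\be\label{nl}
\Big|\frac d{dt}\|w\|_m^2\Big|\le\kappa_m(1+\|w\|_{m-2})^2\|w\|_m^2 .
\ee
The Hermite projections preserve hermiticity, and the projected equations
obey the same estimate. For $m=m_0$ it is a closed inequality, and it bounds
the higher norms inductively as long as $\|w\|_{m_0}$ is bounded. The
compactness argument above thus applies. With $\bar U=0$ it gives a solution
for a time depending only on the initial $\|U\|_{m_0}$ and on a bound for
$\theta$. With general $\bar U$ it shows that data close to those of $\bar U$
have solutions on the same interval, depending continuously on the data. The
difference of two solutions obeys a homogeneous symmetric system. This gives
uniqueness and, by taking difference quotients, smooth dependence on the
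data.

\medskip

To continue the solution we use a gauge covariant form of the equation. It is
a variant of the operator form of~\cite{ks,po}, with a freedom of rescaling
that we will need. Suppose that $\theta(t)=R(t)\theta_*R(t)^T$ with $R(t)$
invertible. In the variables $\xi=R^{-1}x$ the product does not depend on
$t$. Put
\[
K=\dot RR^{-1},\qquad \eta=Kx,\qquad S=K\theta,
\]
so that $\td=S-S^T$ and $K^j{}_kX^k=\eta^j+S^{jk}A_k$. The derivative at fixed
$\xi$ is $d_t=\del_t+\eta^j\cdot\del_j$. From the identity
$\{u,[u',\psi]\}+\{u',[u,\psi]\}=[\{u,u'\},\psi]$ we obtain
\begin{align*}
\tfrac12\{\eta^j,D_j\psi\}&=\eta^j\cdot\del_j\psi-i[\eta^j\cdot A_j,\psi]
-\tfrac12S^{jk}\{A_j,\del_k\psi\},\\
\tfrac12S^{jk}\{A_k,D_j\psi\}&=\tfrac12S^{jk}\{A_k,\del_j\psi\}
-\tfrac i4[S^{jk}\{A_j,A_k\},\psi]+\tfrac i4\td^{kl}\{A_k,[A_l,\psi]\}.
\end{align*}
Adding these and comparing with (\ref{Dc}) gives
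\be\label{cov}
\Dc\psi=d_t\psi-i[\Gamma,\psi]-\tfrac12K^j{}_k\{X^k,D_j\psi\},\qquad
\Gamma=\eta^j\cdot A_j+\tfrac14S^{jk}\{A_j,A_k\}.
\ee
Since $\Gamma\in\Sc$, the problem $d_tG=i\Gamma G$, $G(t_0)=1$, is a symmetric
system for $G-1$ in the variables $\xi$. Since $\Gamma$ is hermitian,
uniqueness gives $G^\dagger G=GG^\dagger=1$. Writing
$\tilde\psi=G^\dagger\psi G$, we conclude that
\be\label{rot}
\Dc\psi=0\quad\Longrightarrow\quad
d_t\tilde\psi=\tfrac12K^j{}_k\,G^\dagger\{X^k,D_j\psi\}G .
\ee
By (\ref{DX}), this applies to $\psi=X^i$ for any solution of (\ref{sw}).

Return to a leg. Let $t_0$ and $T$ be nonzero and of equal sign, and suppose
that a solution exists from $t_0$ up to, but possibly not including, $T$. We
will bound it uniformly on this interval. Let $\zeta$ denote the coordinates
which commute with all others, if there are any. Let $\tau$ be $\int\tr$ over
the remaining coordinates at fixed $\zeta$, and put
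$|\psi|^2=\tau(\psi^\dagger\psi)$. In these coordinates $\theta$ is
invertible. Weyl quantization turns the $*$--product into the operator product
and $|\psi|$ into a constant multiple of the Hilbert--Schmidt
norm~\cite{gv}. Hence
\be\label{hs}
|\psi\chi|\le\kappa\,|\psi|\,|\chi| .
\ee
This inequality has no commutative analogue. Its constant, like all those
below, is uniform in $\zeta$ and in $t$ between $t_0$ and $T$.

We rescale only one coordinate of the plane: $R={\rm diag}(t,1,\dots,1)$.
Write $\xi=x^1/t$ and $y=x^2$, so that $[\xi,y]=i$. The change of variables
alters $\tau$ only by the factor $|t|$. The only nonzero entry of $K$ is
$K^1{}_1=1/t$, and $D_1=\frac it[X^2,\,\cdot\,]$. For $Y=\tilde X^2$ and
$W=\tilde X^1/t$, (\ref{rot}) becomes
\be\label{top}
d_tY=0,\qquad t\,d_tW=\tfrac i2[Y,W^2]-W .
\ee
Apart from the linear term, this is the isospectral equation of Bloch and
Iserles, a relative of the Euler--Manakov top~\cite{top}. The conserved traces
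of the matrix system diverge here, since $Y$ and $W$ are unbounded. We
therefore subtract the initial value and use a functional modelled on its
quadratic integrals. Put
\[
W=b+v,\qquad b=W(t_0),\qquad r=\tfrac i2[Y,b^2]-b .
\]
The hermitian functions $Y-y$, $b-\xi$ and $v$ are in $\Sc$. So is $r$,
because $\frac i2[y,\xi^2]=\xi$. Only $v$ depends on $t$, and
\be\label{v}
t\,d_tv=\tfrac i2\big[Y,v^2+\{b,v\}\big]-v+r,\qquad v(t_0)=0.
\ee
Define, with $\tau$ taken in the rescaled variables,
\be\label{E}
\Mc v=v+\tfrac13(Y^2v+YvY+vY^2),\qquad \Ec=\tau(v\,\Mc v).
\ee
The operator $\Mc$ is symmetric with respect to $\tau$ and independent of
$t$. By the Schwarz inequality,
\be\label{coer}
\Ec=|v|^2+\tfrac23|Yv|^2+\tfrac13\tau(YvYv)\ge|v|^2+\tfrac13|Yv|^2 .
\ee
The reason for this choice is that $[Y,\Mc v]=[h,v]$, with $h=Y+\frac13Y^3$.
Hence (\ref{v}) and cyclicity give
\[
t\,\dot\Ec=-i\tau\big([h,v]\,v^2\big)-i\tau\big([h,v]\{b,v\}\big)
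-2\Ec+2\tau(v\,\Mc r).
\]
The cubic term vanishes by cyclicity. In the next term
$\tau([h,v]\{b,v\})=\tau(b[h,v^2])=-\tau([h,b]v^2)$. Since
$i[y+\frac13y^3,\xi]=1+y^2$, we have $i[h,b]=1+Y^2+\sigma$ with a
$t$--independent $\sigma\in\Sc$. Thus
\be\label{key}
t\,\dot\Ec=|v|^2+|Yv|^2-2\Ec+\tau(\sigma v^2)+2\tau(v\,\Mc r).
\ee
By (\ref{hs}) and (\ref{coer}), the right hand side is at most
$\kappa(1+\Ec)$ in absolute value. This bound is linear in $\Ec$ however
large the field is, so Gronwall's inequality bounds $\Ec$. On the other hand,
$[X^1,X^2]=it(1+tF)$ gives $[W,Y]=i(1+t\tilde F)$, that is,
\[
t\tilde F(t)=t_0F(t_0)+i[Y,v].
\]
We have $|[Y,v]|\le2|Yv|\le2\sqrt{3\Ec}$, and conjugation by $G$ preserves
$|\cdot|$. Therefore
\be\label{Fb}
\sup_{t,\zeta}\,|F|<\infty .
\ee

\medskip

Next we show that (\ref{Fb}) controls all Schwartz norms. We go back to the
variables $x$. Only $\del_1$ and $\del_2$ occur in (\ref{pl}), so (\ref{sym})
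can be used at fixed $\zeta$. The derivative of the transport coefficient
which appears in it is a multiple of
\[
\gamma=\del_1A_2-\del_2A_1=F+i[A_1,A_2].
\]
For $i=1,2$ we have $\tau([A_1,A_2]A_i^2)=0$, and (\ref{pl}) gives
\[
\frac d{dt}|A_i|^2=\tau\big((F-\tfrac12\gamma)A_i^2\big)
=\tfrac12\tau(FA_i^2)\qquad\mbox{(no sum)}.
\]
By (\ref{hs}), (\ref{Fb}) and Gronwall's inequality, $|A_i|$ is bounded, and so
is $|\gamma|$. For $j=1,2$, (\ref{id2}) and $\Dc F=F^2$ give the linear
equation
\[
\Dc D_jF=\tfrac32\{F,D_jF\}.
\]
Its energy estimate involves only $|A_i|$, $|\gamma|$ and $|F|$. Hence $|D_jF|$
and $|\del_jF|$ are bounded. Differentiating (\ref{pl}), we find for
$u=\del_1A_1$
\[
\dot u=-\tfrac14\ve^{kl}\{A_k,\del_lu\}+\tfrac14\{u,\gamma+F\}
+\tfrac14\{A_1,\del_1F\},
\]
so that $|u|$ is bounded as well. The equations are invariant under rotations
of the plane, so the same holds for $e^ie^j\del_iA_j$ with any unit vector $e$
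in the plane. Three such vectors and $\gamma$ determine all the $\del_iA_j$
with $i,j\le2$. Thus $|U|$, $|\del_1U|$ and $|\del_2U|$ are bounded.

Now let $e_m(t,\zeta)=\sum_{|\beta|\le m}|\del^\beta U|^2$, with derivatives in
all $n$ directions. Apply $\del^\beta$ to (\ref{pl}) and use (\ref{sym}) for
the leading term. In each remaining term every factor has at most $m$
derivatives, and all factors but one are already known to be bounded. For
$m=1$ this is because $l\le2$ in $\{\del_jA_k,\del_lU\}$. For $m\ge2$ it
follows by induction, because the total number of derivatives is at most
$m+1$, so at most one factor has $m$ of them. Hence
$|\dot e_m|\le\kappa_me_m$, and
\[
e_m(t,\zeta)\le\kappa'_m\,e_m(t_0,\zeta).
\]
Taking the supremum over $\zeta$ completes the induction. Integrating over
$\zeta$ bounds every Sobolev norm of $U$ on $\mathbb{R}^n$. Finally, read
(\ref{pl}) as a symmetric linear system whose coefficients are given by $U$
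itself. Then (\ref{linest}) bounds every $\|U\|_m$.

By the local theory the solution therefore extends beyond $T$. So a solution
given at $t_0\ne0$ exists for all $t$ of the same sign. A solution given at
$t=0$ reaches some $t_0\neq0$ of either sign by the local theory, and hence
exists for all real $t$. Uniqueness and smooth dependence hold in both
directions of $t$, and the set of data which can be continued over a given
compact interval is open. It follows that a leg starting at $t=0$ is a
diffeomorphism onto an open set, and that a leg between nonzero values of
equal sign is a diffeomorphism onto the whole space. The other blocks of
$\theta$ were arbitrary throughout, so the legs can be composed.

\medskip

We turn to gauge transformations. It suffices to treat one leg, and we use
lower case letters for its initial values. Let $A$ and $A'$ be two solutions.
Then $A'\oplus A$ is a solution for $U(2N)$. For a matrix whose only nonzero
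block is the upper right one, $g$, the covariant derivative is
\[
D_ig=\del_ig-iA_i'g+igA_i ,
\]
and gauge equivalence means $D_ig=0$ for a unitary $g\in1+\Sc$. Suppose that
this holds at one value of $t$. Extend $g$ by $\Dc g=0$, which is a symmetric
system for $g-1$. By (\ref{id2}), the $D_ig$ obey a homogeneous symmetric
system, so they vanish for all $t$. By (\ref{id1}),
$\Dc(g^\dagger g-1)=\Dc(gg^\dagger-1)=0$, so $g$ stays unitary. Thus the
fields are equivalent at one end of the leg if and only if they are at the
other. This completes the proof of (i).

When $D_ig=0$, the equation for $g$ reads
$\dot g=-\frac14\td^{kl}(A'_k\del_lg+\del_lg\,A_k)$. Differentiate it, and the
relation $D_ig=0$, along a family of initial transformations with tangent
$i\lambda$ at $g=1$. We find that $\delta a_i=D_i\lambda$ induces
$\delta A_i=D_i\hat\lambda$, where $\hat\lambda$ is the solution of
(\ref{swc}) with initial value $\lambda$. Define $C(a,c)$ by the symmetric
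system (\ref{swc}). It is linear and invertible in $c$. Write the BRST
transformation of the initial data as $-\ep s$, so that $sa_i=D_ic$ and
$sc=ic^2$. We have just shown that $sA_i=D_iC$. Applying $s$ to (\ref{swc})
then shows that $\psi=sC$ solves
\[
\dot\psi=-\tfrac14\td^{kl}\big(\{A_k,\del_l\psi\}
+D_kC\,\del_lC-\del_lC\,D_kC\big).
\]
The function $\psi=iC^2$ solves the same equation. This follows from
(\ref{der}) with $\Delta=\del_l$ and
$\del_t(C^2)=\dot CC+C\dot C+\frac i2\td^{kl}\del_kC\del_lC$. The initial
values agree, so
\be\label{conf}
sA_i=D_iC,\qquad sC=iC^2
\ee
for all $t$. These are the conditions (\ref{eqr}) for $A_i$ and $C$.

We define the momenta by requiring that
\be\label{can}
\int\tr\left(\delta A_i\,P^i+\delta C\,P_C\right)
=\int\tr\left(\delta a_i\,p^i+\delta c\,p_c\right)
\ee
for all variations $(\delta a,\delta c)$. Since
$(\delta a,\delta c)\mapsto(\delta A,\delta C)$ is bijective, there is at most
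one solution. We have to show that there is one in $\Sc$. The triple
$(\delta A_i,\delta F_{ij},\delta C)$ obeys the linearization of (\ref{sw}),
(\ref{swc}) and of (\ref{id3}) with $E_i=0$. If the $\delta F_{ij}$ are
regarded as independent unknowns, this is a symmetric system. Its transpose
with respect to $\int\tr$ is also symmetric, since transposition exchanges
left and right multiplications. The terms containing $C$ are triangular and
can be treated as sources. Let $(\check P^i,\Sigma^{ij},P_C)$, with
$\Sigma^{ij}=-\Sigma^{ji}$, evolve by minus the transposed operator from the
data $(p^i,0,p_c)$. Then
\[
\int\tr\Big(\delta A_i\,\check P^i+\sum_{i<j}\delta F_{ij}\,\Sigma^{ij}
+\delta C\,P_C\Big)
\]
is independent of $t$. Since $\delta F_{ij}=D_i\delta A_j-D_j\delta A_i$, the
Schwartz functions
\be\label{P}
P^j=\check P^j-D_i\Sigma^{ij}
\ee
and $P_C$ satisfy (\ref{can}). They depend smoothly on $q$, and the same
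construction run backwards gives the inverse map.

Equation (\ref{can}) says that $\Theta=\Theta^o$, so the map is canonical.
Evaluating it on the BRST variation and using (\ref{conf}), we obtain
\be\label{main}
\Omega\big(Q(q)\big)=\Omega^o(q).
\ee
A canonical map which relates two generators also relates the
transformations they generate. Hence (\ref{eqr}) holds for the momenta too,
and (ii) and (iii) are proved.

No condition on the Gauss constraint was needed. For $p_c=0$ we have $P_C=0$,
$P^i$ is independent of the ghost, and (\ref{main}) reduces to
$\int\tr\Phi C=\int\tr(D_ip^i)c$. Since $c\mapsto C$ is bijective, $\Phi=0$ if
and only if $D_ip^i=0$.

The solution is smooth at $t=0$, so the usual formal series is its Taylor
series. We do not claim that this series converges. For $U(1)$ and one leg,
(\ref{sw}), (\ref{swc}) and (\ref{can}) give, with ordinary products and up to
$O(\theta^2)$,
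\begin{align*}
A_i&=a_i-\theta^{kl}\big(a_k\del_la_i-\tfrac12a_k\del_ia_l\big),\qquad
C=c+\tfrac12\theta^{kl}\del_kc\,a_l,\\
P^i&=p^i-\theta^{kl}\del_l(a_kp^i)
+\theta^{il}\big(f_{lj}p^j-\tfrac12a_l\del_jp^j+\tfrac12\del_lc\,p_c\big),\\
P_C&=p_c-\tfrac12\theta^{kl}\del_l(a_kp_c).
\end{align*}
The first line agrees with~\cite{dayi} and the last with~\cite{af}. The factor
$(\del_jp^j)^{-1}$ of~\cite{dayi} does not occur.

\medskip

It remains to prove (iv). Singular commutative limits of solitons and of large
gauge transformations were found in~\cite{ho,ks,po}, and our first example is
of the same nature. Let $A$ be in the image of the map, and let $x^1,x^2=y$ be
the plane of the last leg. Suppose that $D_1\psi=0$ with $\psi\in\Sc$, and
extend $\psi$ along this leg by $\Dc\psi=0$. By (\ref{id2}),
$\Dc D_1\psi=\frac12\{F,D_1\psi\}$, so $D_1\psi=0$ also at $t=0$. There $x^1$
is a commuting coordinate, and
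$\del_1(\psi^\dagger\psi)=i[A_1,\psi^\dagger\psi]$ shows that the integral of
$\tr\psi^\dagger\psi$ over the other coordinates is independent of $x^1$.
Hence $\psi=0$.

On the other hand, let $\varpi$ be the Gaussian symbol of the projector on the
oscillator ground state in the noncommuting coordinates. Let $\rho(\zeta)$ be
a real test function equal to $1$ near $\zeta=0$, and take the Schwartz field
\[
A_1=t^{-1}\rho\,(\varpi y+y\varpi-\varpi y\varpi).
\]
Near $\zeta=0$ we have $X^2=(1-\varpi)y(1-\varpi)$, which commutes with
$\varpi$. So $D_1(\rho'\varpi)=0$ for any test function $\rho'(\zeta)$ of small
support. (If there is no $\zeta$, put $\rho=\rho'=1$.) The existence of a
nonzero solution of $D_1\psi=0$ in $\Sc$ is gauge invariant. Hence the whole
orbit of this field lies outside the image.

Finally, consider the ray $t\theta$ with ${\rm rank}\,\theta\ge4$. The
equations for the components along the noncommuting directions close at each
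$\zeta$, and data at $\zeta=0$ can be extended with a cutoff. We may therefore
assume that $\theta$ is invertible and, after a linear change of coordinates,
that all $\theta_r=1$. Take $R=\sqrt t$, $t_0=1$ and
$Z_r=\tilde X^{2r-1}+i\tilde X^{2r}$. Then (\ref{rot}) becomes
\be\label{ray}
d_t\tilde X^j=\frac1{8t^2}\sum_r\Big(\{Z_r^\dagger,[Z_r,\tilde X^j]\}
-\{Z_r,[Z_r^\dagger,\tilde X^j]\}\Big).
\ee
Let $e_{ab}\in\Sc$, $a,b=1,2,3$, be the symbols of $|a\rangle\langle b|$ for
three orthonormal oscillator eigenstates, and now put
$\varpi=e_{11}+e_{22}+e_{33}$. At $t=1$ choose
\[
X^j=(1-\varpi)x^j(1-\varpi)+M^j,\qquad
M^1+iM^2=\mu_0e_{21},\quad M^3+iM^4=\mu_0e_{31},
\]
with $M^j$ hermitian, $M^j=0$ for $j>4$, and $\mu_0>2$. Since $X^j-x^j\in\Sc$,
this is a Schwartz gauge field, and $D_j\varpi=0$. Suppose that a solution
exists on $[1,T]$, and extend $\varpi$ by $\Dc\varpi=0$. By (\ref{id2}) it
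stays covariantly constant, and by (\ref{rot}) $\tilde\varpi$ is independent
of $t$. Hence $\tilde\varpi\tilde X^j$ solves (\ref{ray}) in the finite
dimensional algebra $\tilde\varpi\Sc\tilde\varpi$. There the ansatz
$Z_1=\mu e_{21}$, $Z_2=\mu e_{31}$ is consistent. In the equation for $Z_2$ the
term $r=2$ vanishes and the term $r=1$ gives
$\mu^3\{e_{21},e_{32}\}=\mu^3e_{31}$, and likewise for $Z_1$. By uniqueness for
ordinary differential equations,
\[
\dot\mu=\frac{\mu^3}{8t^2},\qquad
\frac1{\mu^2}=\frac1{\mu_0^2}-\frac14\Big(1-\frac1t\Big).
\]
This forces $T<(1-4/\mu_0^2)^{-1}$, which tends to $1$ as $\mu_0\to\infty$.
This proves (iv).

\medskip

For gauge fixing one adds the canonical pairs $(\Lambda,\Pi)$ and
$(\bar C,\bar P_C)$ and uses $\Omega'=\Omega+\int\tr\Pi\bar P_C$. We map these
pairs identically. The enlarged map is canonical and relates the two charges
$\Omega'$. Hence the gauge fixed hamiltonian $H_0+\{\Psi,\Omega'\}_{\rm PB}$
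of the noncommutative theory, with
$H_0=\int\tr(\frac12P^iP^i+\frac14F_{ij}F_{ij})$, becomes an ordinary gauge
fixed hamiltonian with gauge fixing fermion $\Psi(Q(q))$. Its BRST invariant
part $H_0(Q(q))$ is a deformation of the Yang--Mills hamiltonian which is
finite and smooth on the whole ordinary phase space, for every $\theta$.

The analysis given here is classical, and its operator version requires a
regularization. Two classical questions also remain open. One is to describe
the image of the map intrinsically. The other, which arises only for $d\ge5$,
is whether the blow--up along a ray can occur for a solution that starts from
an ordinary field.

\end{document}
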